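\documentclass[amsmath,amssymb,prd]{revtex4}
\newcommand{\aof}{(a^{(3)}_\text{of})}

\begin{document}

\title{Testing oscillation-free CPT violation in neutrinos with the highest-energy cosmic rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four coefficients for Lorentz and CPT violation in the neutrino sector change neither oscillations nor velocities, and their best direct limits come from tritium decay. It is shown that these coefficients, whatever their signs, make sufficiently fast nucleons and nuclei radiate lepton pairs. A lower bound on the energy loss is derived in terms of one conventional weak structure function. Four cosmic rays above $10^{20}$ eV, assumed to be hadrons no heavier than iron, then give the simultaneous two-sided limits $|\aof_{jm}|<4.1\times10^{-10}$ GeV. These improve the KATRIN limits by factors between 70 and $10^6$. They use a Fermi-gas description of nuclei with a wide safety margin. Deep-inelastic structure functions alone give $6\times10^{-9}$ GeV, which also improves all four limits.
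\end{abstract}

\maketitle

\section{Introduction}

A violation of Lorentz or CPT symmetry can be large and still go unnoticed if ordinary measurements are blind to it. Such effects are called countershaded \cite{KT}. The neutrino sector of the Standard-Model Extension (SME) \cite{SME,KM} contains a simple example: the CPT-odd operator of dimension three that acts equally on all flavors. It produces no mixing and leaves the group velocity unchanged. For this reason, the survey of neutrino tests in Ref.~\cite{Diaz} assigns its four coefficients $\aof_{jm}$ to laboratory studies of weak decays.

Several searches have been made \cite{tables}. Meson-decay thresholds for atmospheric neutrinos gave $|\aof_{00}|/\sqrt{4\pi}<1.9\times10^{-7}$ GeV \cite{KM}. Early tritium data gave $|\aof_{j0}|\lesssim3\times10^{-8}$ GeV \cite{DKL}, and double beta decay has provided weaker limits on the isotropic coefficient \cite{EXO}. In the later treatment used by KATRIN, the anisotropic coefficients enter the tritium endpoint only through small velocities \cite{Lehnert,KATRIN}. The resulting limits at 90\% confidence level are \cite{KATRIN}
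\begin{equation}\label{lab}
|\aof_{00}|<3.0\times10^{-8}\text{ GeV},\quad
|\aof_{10}|<6.4\times10^{-4}\text{ GeV},\quad
|\aof_{11}|<3.7\times10^{-6}\text{ GeV}.
\end{equation}
The last one tightens to $0.9\times10^{-6}$ GeV for the most favorable phase. Much stronger indirect limits follow if neutrino coefficients are tied to electron coefficients by electroweak symmetry or by the absence of cancellations in loops \cite{MP,CKS}. Like the experiments, the present work concerns direct limits, which do not use such relations.

Cosmic rays offer Lorentz factors above $10^9$, which turn a coefficient of a fraction of an eV into hundreds of MeV in the rest frame. The idea that Lorentz violation can induce the beta decay of a fast proton is due to Coleman and Glashow \cite{CG} and was developed in Ref.~\cite{Altschul}. Spontaneous breakup of nuclei was considered in Ref.~\cite{SMS}, and proton decay caused by a CPT-odd coefficient of the $W$ boson in Ref.~\cite{CNP}.

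A threshold argument is insufficient for the coefficients studied here. Beta decay would turn a proton into a stable neutron, or a nucleus into an isobar, and an air shower would not reveal the change. Meson thresholds have a similar weakness. In a given direction they block only neutrinos or only antineutrinos, so an event of unknown lepton number gives no limit by itself. What is needed is an energy loss that acts on every possible primary and for both signs of the coefficients. This loss is derived below and used to constrain all four coefficients at once.

\section{Countershaded neutrinos}

The relevant Lagrangian density is
\begin{equation}
\mathcal{L}=\sum_{f=e,\mu,\tau}\overline\nu_{fL}\,\gamma_\alpha\,(i\partial^\alpha-a^\alpha)\,\nu_{fL},
\end{equation}
where $a^\alpha=(a^T,\pmb{a})$ is constant in the Sun-centered frame. All other Lorentz violation is taken to vanish. The energy of a neutrino moving along $\hat{\pmb{n}}$ is shifted by \cite{KM}
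\begin{equation}
U(\hat{\pmb{n}})=a^T-\pmb{a}\cdot\hat{\pmb{n}}=\sum_{jm}Y_{jm}(\hat{\pmb{n}})\,\aof_{jm},
\end{equation}
so that
\begin{equation}\label{sph}
\aof_{00}=\sqrt{4\pi}\,a^T,\quad
|\aof_{10}|=\sqrt{\tfrac{4\pi}{3}}\,|a^Z|,\quad
|\aof_{11}|=\sqrt{\tfrac{2\pi}{3}}\,|a^X+ia^Y|.
\end{equation}

The standard redefinition $\nu\to e^{-ia\cdot x}\nu$ \cite{SME} removes $a^\alpha$ from the kinetic term and leaves the neutral current unchanged. Neutrino masses are negligible at the energies considered here. The only remaining effect is a phase $e^{\mp ia\cdot x}$ at the leptonic charged-current vertex.

Consider a nucleon or nucleus $N$, of mass $M$ and four-momentum $K$, and the processes
\begin{equation}\label{proc}
N\to X+e^-+\overline\nu_e,\qquad N\to X+e^++\nu_e,
\end{equation}
where $X$ is any hadronic state. At lowest order in the weak interaction and to all orders in $a^\alpha$, the spinors and matrix elements are conventional, while momentum conservation reads
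\begin{equation}\label{cons}
K+\ell=K_X+P.
\end{equation}
Here $P$ is the momentum of the lepton pair after the redefinition, with $\ell=+a$ for the first process and $\ell=-a$ for the second. If the electron and the nucleons also have coefficients of this type, the same steps give $a=a_\nu-a_e+a_n-a_p$. This is the combination measured in tritium decay.

Let $N$ move along $\hat{\pmb{n}}$ with speed $\beta$ and Lorentz factor $\gamma\gg1$. In its rest frame, the time component of $a^\alpha$ is $\gamma(a^T-\beta\,\pmb{a}\cdot\hat{\pmb{n}})$, the component along $\hat{\pmb{n}}$ is $\gamma(\pmb{a}\cdot\hat{\pmb{n}}-\beta a^T)$, and the transverse components are unchanged. For one of the two processes \eqref{proc} we therefore have
\begin{equation}\label{rest}
\ell=\delta\,(1,\hat{\pmb{z}}),\qquad \hat{\pmb{z}}=-\hat{\pmb{n}},\qquad \delta=\gamma\,|U(\hat{\pmb{n}})|.
\end{equation}
The corrections are of the size of the Sun-frame components of $a^\alpha$, which are below 1 MeV by Eq.~\eqref{lab}. The background thus supplies the energy and momentum of a massless particle of energy $\delta$. The sign of $U$ only decides which process receives them.

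\section{Energy loss in flight}

The sum over $X$ can be performed as in any inclusive semileptonic process. Write the momentum transferred to the hadrons in the rest frame as $\Delta=\ell-P=(\omega,\pmb{q})$, with $q=|\pmb{q}|$ and $Q^2=q^2-\omega^2$. The spin-averaged hadronic tensor of the charged current $J=V-A$ is
\begin{equation}
W_{\mu\nu}=\frac{1}{4\pi M}\sum_X(2\pi)^4\delta^4(K+\Delta-K_X)\,
\langle N|J_\mu^\dagger|X\rangle\langle X|J_\nu|N\rangle .
\end{equation}
It contains no Lorentz violation and is the tensor that describes ordinary neutrino or antineutrino scattering. The $W$ boson carries the momentum $\Delta$. Only $Q^2\le1.2$ GeV$^2$ will be used, so the contact interaction applies however large $\delta$ may be.

Neglect the electron mass and denote the lepton momenta by $r$ and $k$. Their phase space $\Phi_2$ has volume $1/8\pi$, and the average of $r^\mu k^\nu$ over it is $(P^2g^{\mu\nu}+2P^\mu P^\nu)/12$. The antisymmetric part of the lepton tensor averages to zero, and the symmetric part gives
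\begin{equation}
\int d\Phi_2\;8\,(r^\mu k^\nu+r^\nu k^\mu-g^{\mu\nu}r\cdot k)=\frac{T^{\mu\nu}}{3\pi},\qquad
T^{\mu\nu}=P^\mu P^\nu-P^2g^{\mu\nu}.
\end{equation}
Multiplying by $G^2/2$, where $G=G_F|V_{ud}|$, and by $4\pi M\,W_{\mu\nu}\,d^4P/[2M(2\pi)^4]$ yields the rate in the rest frame,
\begin{equation}\label{rate}
d\Gamma=\frac{G^2}{48\pi^4}\,T^{\mu\nu}W_{\mu\nu}\;d\omega\,d^3q,\qquad P^2>0,\quad P^0>0.
\end{equation}
As a check, a heavy pointlike nucleon has $W_{00}=\delta(\omega)$ and $W_{ij}=g_A^2\delta_{ij}\delta(\omega)$. Equation \eqref{rate} then gives $\Gamma=G^2(1+3g_A^2)\,\delta^5/60\pi^3$, the usual beta-decay rate for an energy release $\delta$.

Positivity reduces Eq.~\eqref{rate} to a bound involving a single function. The tensor $W_{\mu\nu}$ is positive semidefinite by its definition. So is $T^{\mu\nu}$, which equals $P^2$ times the polarization sum of a massive vector particle. Invariance under rotations about $\pmb{q}$ splits the symmetric part of $W_{\mu\nu}$ into two blocks. One acts on the time and longitudinal directions. The other is the structure function $W_1(q,\omega)\ge0$ times the identity on the two directions transverse to $\pmb{q}$. Each block contributes a nonnegative amount, and discarding the first leaves
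\begin{equation}\label{pos}
T^{\mu\nu}W_{\mu\nu}\ge(\pmb{P}_\perp^2+2P^2)\,W_1\ge2P^2\,W_1 .
\end{equation}

Now introduce $t=q_z-\omega$, for which $d^3q=2\pi q\,dq\,dt$. Equation \eqref{rest} gives $P^2=2\delta t-Q^2$. In the region $|\omega|<q$, $q+\omega<2\delta$ we have $P^0=\delta-\omega>0$, and the allowed range of $t$ is
\begin{equation}
t_0\equiv\frac{Q^2}{2\delta}<t<q-\omega\equiv t_1,\qquad P^2=2\delta\,(t-t_0).
\end{equation}
In the Sun-centered frame the pair carries away the energy $\gamma(P^0-\beta P_z)\simeq\gamma t$. This energy comes from the hadrons, because $\ell$ is tiny in that frame. Including time dilation, the mean loss per unit length is $-dE/dx=\int t\,d\Gamma$. The integral needed is
\begin{equation}
\int_{t_0}^{t_1}2P^2\,t\,dt=\frac{2\delta}{3}(t_1-t_0)^2(2t_1+t_0)\ge\frac{4\delta}{3}\,t_1(t_1-t_0)^2 .
\end{equation}
Define the energy-loss distance $D=-E/(dE/dx)$, as is done for neutrino Cherenkov emission \cite{CohenGlashow,KM}. With $E=\gamma M$ and $\delta/\gamma=|U|$, we obtain
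\begin{equation}\label{master}
\frac1D\ \ge\ \frac{G^2\,|U(\hat{\pmb{n}})|}{18\pi^3M}
\int dq\,d\omega\;q\,(q-\omega)^3\Big(1-\frac{q+\omega}{2\delta}\Big)^2\,W_1(q,\omega),
\end{equation}
where the integral may be taken over any part of the region $|\omega|<q$, $q+\omega<2\delta$.

No model of the hadrons has entered Eq.~\eqref{master}. Its integrand is nonnegative and increases with $\delta$. A bound found from one window in $(q,\omega)$ at one value of $\delta$ therefore holds at all larger values.

\section{Nucleons and nuclei}

Two windows cover all possible primaries. We use $G^2/18\pi^3=2.31\times10^{-13}$ GeV$^{-4}$ and $M\le Am$, where $A$ is the mass number and $m=0.94$ GeV.

The first window lies in the deep-inelastic region,
\begin{equation}
2.3\text{ GeV}<\omega<2.5\text{ GeV},\qquad 1\text{ GeV}^2<Q^2<1.2\text{ GeV}^2 .
\end{equation}
Here the struck nucleon is excited to a mass of at least 2 GeV, and $x=Q^2/2m\omega$ lies between 0.21 and 0.28. We have $W_1=AF_1/m$, where the structure function per nucleon $F_1$ is approximately the number density of the quarks that can absorb the current. The least favorable case is the $d$ quark in the proton, whose measured density in this range is about one. Nuclear modifications are small at these values of $x$ \cite{PDG}. We use only $F_1\ge0.3$, for either charge of the current.

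In this window, $\int q\,dq\,d\omega=0.02$ GeV$^3$, $q+\omega<5.23$ GeV, and $q-\omega=Q^2/(q+\omega)>0.19$ GeV. For $\delta\ge2.8$ GeV, the squared factor in Eq.~\eqref{master} exceeds $4.3\times10^{-3}$. Multiplying these numbers gives, for any nucleon or nucleus,
\begin{equation}\label{DIS}
1/D\ge4\times10^{-20}\,|U|\qquad\text{for }\delta\ge2.8\text{ GeV}.
\end{equation}

The second window applies to nuclei with $A>4$ and lies in the quasielastic region. Let $\eta$ be a number such that
\begin{equation}\label{eta}
\int_{-q}^{70\text{ MeV}}W_1(q,\omega)\,d\omega\ge\eta A\qquad\text{for }200\text{ MeV}\le q\le270\text{ MeV}.
\end{equation}
The weight multiplying $W_1$ in Eq.~\eqref{master} decreases with $\omega$, so it may be evaluated at $\omega=70$ MeV. At $\delta=0.2$ GeV it is a log-concave function of $q$, with values $4.64\times10^{-5}$ and $4.86\times10^{-5}$ GeV$^4$ at the two ends of the interval. Its integral over $q$ thus exceeds $3.2\times10^{-6}$ GeV$^5$, and
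\begin{equation}\label{QE}
1/D\ge7.8\times10^{-19}\,\eta\,|U|\qquad\text{for }\delta\ge\delta_*\equiv0.2\text{ GeV}.
\end{equation}

Repeated emission drives a nucleus toward a drip line, where Pauli blocking is strongest. A value of $\eta$ is therefore needed that covers all bound nuclides. We obtain it in the Fermi-gas model, the standard description of quasielastic scattering \cite{Moniz,SM}.

Let $N_i$ be the number of nucleons of the species being converted, and let $k_i$ and $k_f$ be the Fermi momenta of the initial and final species. The axial current has unit spin strength in each transverse direction, and the vector current adds a nonnegative term to $W_1$. Since the axial form factor exceeds one for $Q^2\le0.073$ GeV$^2$,
\begin{equation}\label{FG}
W_1\ge\frac{3N_i}{4\pi k_i^3}\int d^3p\;\theta(k_i-p)\,\theta(p'-k_f)\,
\delta\Big(\omega-\omega_0-\frac{p'^2-k_f^2+k_i^2-p^2}{2m}\Big),
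\end{equation}
where $p'=|\pmb{p}+\pmb{q}|$. The energy $\omega_0$ moves a nucleon from one Fermi surface to the other.

In bound nuclei each species makes up at least a quarter of the nucleons, the extreme case being $^8$He, and separation energies give $|\omega_0|<40$ MeV \cite{AME}. Measured Fermi momenta $k_F$ range from 169 MeV for $^6$Li to 265 MeV for lead \cite{Moniz}. We allow $169\le k_F\le270$ MeV and take $k_{i,f}=k_F(2N_{i,f}/A)^{1/3}$. In MeV, this gives
\begin{equation}
130<k_{i,f}<310,\qquad|k_i-k_f|<100,\qquad325<k_i+k_f\le540 .
\end{equation}

Keep only the transitions with $k_i-\kappa<p<k_i$ and $k_f<p'<k_f+\kappa$, where $\kappa=50$ MeV. They all have $|p'-p|<200$ MeV and $p+p'>275$ MeV, so they are allowed for every $q$ in the window. Their energies satisfy
\begin{equation}
-40\text{ MeV}<\omega\le\omega_0+\kappa(k_i+k_f)/m<70\text{ MeV}.
\end{equation}
Using $d^3p=(2\pi/q)\,p\,dp\,p'dp'$ in Eq.~\eqref{FG}, their total strength is
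\begin{equation}
\frac{3N_i\kappa^2}{2q}\,\frac{(k_i-\kappa/2)(k_f+\kappa/2)}{k_i^3}\ \ge\ 0.03\,N_i .
\end{equation}
For the last step, the second fraction is at least $(k_i-25)(k_i-75)/k_i^3$ with momenta in MeV. On $130\le k_i\le310$ this function is smallest at the upper end, where it exceeds $2.2\times10^{-3}$. Since $N_i\ge A/4$, Eq.~\eqref{eta} holds with
\begin{equation}\label{etaFG}
\eta=7\times10^{-3}.
\end{equation}

Equation \eqref{etaFG} is the only step that relies on a model of nuclear structure. Correlations, final-state interactions, and Coulomb distortion are expected to change the response by factors of order one. The limits below tolerate a response one hundred times smaller.

\section{Cosmic-ray signals}

Suppose that cosmic rays have $A\le56$, so that $M\le M_*=52.2$ GeV. Fix an energy $E_0$ and a direction for which
\begin{equation}\label{eps}
|U(\hat{\pmb{n}})|>\epsilon\equiv\frac{\delta_*M_*}{E_0}.
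\end{equation}
Every hadron with $E\ge E_0$ then has $\delta\ge\delta_*M_*/M$. This is at least 2.8 GeV for $A\le4$ and at least $\delta_*$ for the heavier nuclei. Equations \eqref{DIS}, \eqref{QE}, and \eqref{etaFG} show that all of these particles, including free neutrons, obey
\begin{equation}\label{all}
1/D\ge1/D_0\equiv5\times10^{-21}\,\epsilon .
\end{equation}

Because this bound is common to all species, the chain of fragments need not be followed. Let $\mathcal{E}(L)$ be the expected total energy carried by those descendants of one cosmic ray that remain above $E_0$ after a path $L$. Each of them radiates at a mean rate of at least $E/D_0$. Fragmentation, other losses, and the removal of particles that fall below $E_0$ cannot increase $\mathcal{E}$. Hence $d\mathcal{E}/dL\le-\mathcal{E}/D_0$. For an initial energy $E_\text{in}$, the probability that any descendant stays above $E_0$ is at most
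\begin{equation}\label{surv}
\frac{\mathcal{E}(L)}{E_0}\le\frac{E_\text{in}}{E_0}\,e^{-L/D_0}.
\end{equation}

We apply this result to the last $L=50$ pc of the trajectories of the four events in Table \ref{tab}, assuming that no source lies so close. The value $E_0$ for each event is the reported energy lowered by its quoted uncertainties. Where statistical and systematic errors are given separately they are added linearly; for the Auger events they are 8\% and 14\% \cite{catalog}.

The smallest $\epsilon$ in the table gives $D_0<0.028$ pc, so $L/D_0>1700$ in every case. Even with $\eta$ reduced a hundredfold, the energy flux would fall by more than seven orders of magnitude over this short path. The observation of an event therefore excludes the possibility that Eq.~\eqref{eps} holds along the whole of it.

\begin{table}[h]
\caption{Events used. Energies are in EeV, equatorial coordinates in degrees, $\epsilon_i$ in units of $10^{-11}$ GeV, and $\theta_i$ in radians. The unit vector $\hat{\pmb{s}}_i$ points toward the arrival direction.}\label{tab}
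\begin{tabular}{clcccccc}
\hline\hline
$i$ & Experiment & $E$ & $E_0$ & (R.A., Dec.) & $\hat{\pmb{s}}_i$ & $\epsilon_i$ & $\theta_i$\\
\hline
1 & Fly's Eye \cite{FE} & $320^{+92}_{-94}$ & 226 & $(85.2,\,48.0)$ & $(0.056,\,0.667,\,0.743)$ & 4.7 & 0.15\\
2 & Telescope Array \cite{TA} & $244\pm29^{+51}_{-76}$ & 139 & $(255.9,\,16.1)$ & $(-0.234,\,-0.932,\,0.277)$ & 7.6 & 0.10\\
3 & Auger \cite{Auger} & 166 & 129 & $(128.9,\,-52.0)$ & $(-0.387,\,0.479,\,-0.788)$ & 8.1 & 0.10\\
4 & Auger \cite{Auger} & 131 & 102 & $(340.6,\,12.0)$ & $(0.923,\,-0.325,\,0.208)$ & 10.3 & 0.10\\
\hline\hline
\end{tabular}
\end{table}

The short path also keeps magnetic deflection under control. For charge $Z\le30$ and a local field of $6\,\mu$G \cite{Beck}, the Larmor radius exceeds 0.6 kpc at 100 EeV. The deflection over 50 pc is then below 0.084 rad, and below 0.04 rad for event 1. Adding the pointing errors, $6.3^\circ$ for event 1 and less than $0.9^\circ$ for the others, gives the angles $\theta_i$ in the table. Along the path $U$ differs from $U_i\equiv a^T+\pmb{a}\cdot\hat{\pmb{s}}_i$ by at most $\theta_i|\pmb{a}|$. Each event thus imposes the two-sided condition
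\begin{equation}\label{cond}
|U_i|\le\epsilon_i+\theta_i\,|\pmb{a}| .
\end{equation}

Events spread over the sky can be combined to bound several coefficients together, as was done with astrophysical neutrinos for higher-dimensional operators \cite{DKM}. The four directions in Table \ref{tab} are not coplanar, and inverting the definition of $U_i$ gives
\begin{equation}\label{inv}
\begin{pmatrix}a^T\\a^X\\a^Y\\a^Z\end{pmatrix}=
\begin{pmatrix}
0.21&0.26&0.34&0.19\\
-0.21&-0.54&-0.15&0.90\\
0.47&-0.59&0.21&-0.09\\
0.66&0.23&-0.64&-0.25
\end{pmatrix}
\begin{pmatrix}U_1\\U_2\\U_3\\U_4\end{pmatrix}.
\end{equation}
Taking absolute values and using Eq.~\eqref{cond}, we find $|a^\alpha|\le c^\alpha+d^\alpha|\pmb{a}|$ with
\begin{equation}
c^\alpha=(7.7,\,15.6,\,9.4,\,12.6)\times10^{-11}\text{ GeV},\qquad d^\alpha=(0.11,\,0.19,\,0.16,\,0.21).
\end{equation}
The three spatial inequalities imply $|\pmb{a}|\le|\pmb{c}|/(1-|\pmb{d}|)<3.3\times10^{-10}$ GeV. Substituting this back yields
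\begin{equation}\label{cart}
|a^T|<1.2,\quad|a^X|<2.2,\quad|a^Y|<1.5,\quad|a^Z|<2.0\qquad(\times10^{-10}\text{ GeV}).
\end{equation}
In the spherical basis \eqref{sph}, converting before rounding,
\begin{equation}\label{final}
|\aof_{00}|<4.1\times10^{-10}\text{ GeV},\quad
|\aof_{10}|<4.0\times10^{-10}\text{ GeV},\quad
|\aof_{11}|<3.9\times10^{-10}\text{ GeV}.
\end{equation}
These limits hold with all four coefficients free. They are smaller than those in Eq.~\eqref{lab} by factors of about 70, $1.6\times10^6$, and $9\times10^3$. The last factor is $2\times10^3$ for the phase most favorable to KATRIN.

In the purely isotropic case, event 1 alone gives $|a^T|<4.7\times10^{-11}$ GeV, or $|\aof_{00}|<1.7\times10^{-10}$ GeV. For comparison, reading the endpoint measurement in Ref.~\cite{KATRIN} as a test of $a^T$ alone would give a sensitivity near $10^{-9}$ GeV.

The result can also be stated without the Fermi gas. Replacing $\delta_*$ by 2.8 GeV makes Eq.~\eqref{DIS} applicable to every primary, with $L/D_0>10^5$. All the $\epsilon_i$ then grow by a factor of 14, and
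\begin{equation}\label{fallback}
|\aof_{jm}|<6\times10^{-9}\text{ GeV}.
\end{equation}
This uses only deep-inelastic structure functions and still improves every limit in Eq.~\eqref{lab}.

Both results are astrophysical bounds to which no confidence level is attached. They assume that the four primaries were nucleons or nuclei and that $a^\alpha$ is the only source of Lorentz violation. They scale as $M_*/E_0$. If ultraheavy primaries are allowed \cite{UH}, up to uranium, the path can be shortened by a factor of about three to keep the same deflections, and the limits weaken by a factor of 4.3.

\section{Conclusions}

The dimension-three oscillation-free coefficients leave neutrino propagation unchanged, but they supply energy to the charged current in the rest frame of a fast hadron. Equation \eqref{master} bounds the resulting energy loss from below for any nucleon or nucleus and either sign of the coefficients. The arrival of cosmic rays above $10^{20}$ eV then confines each component of $a^\alpha$ to about 0.2 eV or less, improving the direct limits by roughly two to six orders of magnitude.

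The limits are set by the heaviest primaries that the data allow. Identifying lighter primaries at these energies would tighten them in proportion to the mass. A signal above the values \eqref{cart} in a future beta-decay experiment would require physics beyond a constant background $a^\alpha$, or the failure of one of the assumptions stated above.

\end{document}
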